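# An elementary one-page proof of the Dong–Yan formula for spanning trees of line graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Yan expressed the number of spanning trees of the line graph of a uniformly subdivided graph as a sum over the spanning trees of the original graph. We prove their theorem in full from the definitions. The key step is that $a^2+ab+ca=a$ when $a+b+c=1$. The proof uses no determinants, no electrical networks and no earlier counting result, not even Cayley's formula. It also gives an explicit bijection.

## 1. The theorem and its known proofs

Graphs are finite and loopless, and may have parallel edges. Write $\mathcal T(G)$ for the set of spanning trees of $G$, and put $t(G)=|\mathcal T(G)|$. Write $E(v)$ for the set of edges at a vertex $v$, and put $d(v)=|E(v)|$.

The line graph $L(G)$ has vertex set $E(G)$, and two distinct edges of $G$ are joined in $L(G)$ once for each common end. The graph $S_r(G)$ is obtained from $G$ by replacing every edge with a path of length $r+1$.

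**Theorem (Dong and Yan [3, Theorem 1.1]).** *For every connected graph $G$ with at least one edge and every integer $r\ge0$,*

$$
t(L(S_r(G)))=\prod_{v\in V(G)}d(v)^{d(v)-2}\sum_{T\in\mathcal T(G)}\ \prod_{e\in E(G)\setminus E(T)}\Bigl(r+\frac1{d(u_e)}+\frac1{d(v_e)}\Bigr),\tag{1}
$$

*where $u_e$ and $v_e$ are the ends of $e$.*

Dong and Yan write the sum in (1) in the expanded form

$$
\sum_{E'\subseteq E(G)}t(G[E'])\,r^{|E'|-|V(G)|+1}\prod_{e\in E(G)\setminus E'}\Bigl(\frac1{d(u_e)}+\frac1{d(v_e)}\Bigr).
$$

Here $G[E']$ is the spanning subgraph with edge set $E'$, terms with $t(G[E'])=0$ are omitted, and $0^0=1$. To obtain this form, multiply out each product in (1), and let $E'$ consist of $E(T)$ and the edges that contribute a factor $r$. Each $E'$ then arises from exactly $t(G[E'])$ trees $T$.

### Previous proofs

The known proofs are of two kinds.

* **Combinatorial proofs.** Dong and Yan [3] start from the Moon–Lovász formula for the number of spanning trees of $K_n$ containing a given forest. They then use two algorithms on trees, an exchange argument, a comparison of coefficients, and a separate induction for $r\ge1$. Dong [2] later proved the case $r=0$, and extensions of it, by a sequence of reductions to the same forest formula.

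* **Linear-algebraic proofs.** Gong and Jin [4] gave a much shorter proof of the line graph formula by electrical network techniques. In this approach each clique of the line graph is replaced by a weighted star. The effect of this mesh–star transformation on tree counts comes from Laplacian determinant identities, such as those of Teufl and Wagner [8]. Zhou and Bu [11] derive such transformations from the weighted matrix-tree theorem and Schur complements, and Xu and Xu [9] use the same tools for a directed version.

The linear-algebraic route is the simplest earlier one that I know.

### What is new

The theorem is known, and so is the intermediate identity (2) below, which is what the mesh–star transformation produces. The contribution is a proof that is both short and free of prerequisites. One observation about two random arrows replaces the weighted matrix-tree theorem, the Schur complement computation and the forest formula. All $r\ge0$ are treated together, and parallel or pendant edges need no separate cases.

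The observation has antecedents. In matrix language it corresponds to subtracting one row of a Laplacian from another. It is close to the vertex-merging idea in Orlin's proof [6] of Knuth's formula [5] for line digraphs. Picciotto [7] turned Orlin's idea into a code for labelled trees, and Bidkhori and Kishore [1] proved Knuth's formula bijectively. None of these results is used below.

## 2. The proof

Let $X$ be a finite set with a root $\rho\in X$, and give each $x\ne\rho$ a nonempty *list* $A_x\subseteq X$. Independently, each $x\neq\rho$ draws an arrow to a uniformly random element of its list. Let $P$ be the probability that the arrows contain no directed cycle, where a loop counts as a cycle. Equivalently, $P$ is the probability that they form a tree on $X$ directed towards $\rho$.

**Lemma.** *If two distinct elements $x,y\ne\rho$ have the same list, then replacing $A_x$ by $\{y\}$ does not change $P$.*

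*Proof.* Condition on all arrows except those leaving $x$ and $y$. If these contain a cycle, both conditional probabilities are $0$. Otherwise they form three trees, with roots $\rho$, $x$ and $y$. Let $a$, $b$ and $c$ be the respective fractions of the common list lying in these trees, so that $a+b+c=1$.

Before the replacement, there is no cycle exactly when the arrows from $(x,y)$ land in the trees with roots

$$(\rho,\rho),\qquad(\rho,x)\qquad\text{or}\qquad(y,\rho).$$

This has probability $a^2+ab+ca=a$. After the replacement, $x$ points to $y$, so there is no cycle exactly when the arrow from $y$ lands in the tree of $\rho$. This also has probability $a$. ∎

*Proof of the Theorem.* Put $H=S_r(G)$. From now on $E(v)$ and $d(v)$ refer to $H$; the vertices of $G$ keep their degrees. Let $B$ be the incidence graph of $H$. Its vertex set is $X=V(H)\sqcup E(H)$, and it joins $v$ to $e$ whenever $e\in E(v)$.

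**Step 1: from $L(H)$ to $B$.** Fix $\rho\in E(H)$, and direct all spanning trees of $L(H)$ and of $B$ towards $\rho$. In either kind of tree, each $e\in E(H)\setminus\{\rho\}$ leaves through one of its two ends, which we call $h(e)$. In $L(H)$ this is the common end that defines the tree edge leaving $e$. In $B$ it is the parent of $e$. Call the map $h$ the *type* of the tree, and let $M_h$ and $N_h$ be the numbers of spanning trees of type $h$ in $L(H)$ and $B$ respectively.

Fix any choice of ends $h$, and take the lists

$$A_v=E(v)\quad(v\in V(H)),\qquad A_e=E(h(e))\quad(e\in E(H)\setminus\{\rho\}).$$

No arrow enters $V(H)$, so the arrows leaving $V(H)$ lie on no cycle. The acyclic choices of the remaining arrows are exactly the spanning trees of $L(H)$ of type $h$.

Since $A_e=A_{h(e)}$, the Lemma lets us replace $A_e$ by $\{h(e)\}$, one $e$ at a time. After all these replacements, the acyclic outcomes are exactly the spanning trees of $B$ of type $h$. Computing $P$ before and after gives

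$$\frac{M_h}{\prod_{e\ne\rho}d(h(e))}=P=\frac{N_h}{\prod_{v\in V(H)}d(v)}.$$

Thus $M_h=N_h\prod_{v}d(v)^{|h^{-1}(v)|-1}$. In a tree $\tau\in\mathcal T(B)$ of type $h$, each $v\in V(H)$ has one parent and $|h^{-1}(v)|$ children, so the exponent equals $\deg_\tau(v)-2$. Summing over $h$ gives

$$
t(L(H))=\sum_{\tau\in\mathcal T(B)}\ \prod_{v\in V(H)}d(v)^{\deg_\tau(v)-2}.\tag{2}
$$

**Step 2: from $B$ to $G$.** For each $v\in V(H)$, give the $d(v)$ edges of $B$ at $v$ the weight $1/d(v)$. A tree $\tau$ omits $d(v)-\deg_\tau(v)$ of them. Its term in (2) is therefore $\prod_v d(v)^{d(v)-2}$ times the product of the weights of its omitted edges. The first factor is the prefactor in (1), because each subdividing vertex contributes $2^0=1$.

The graph $B$ is obtained from $G$ by replacing each edge $e$ with a path whose edge weights are

$$\frac1{d(u_e)},\ \underbrace{\frac12,\ \dots,\ \frac12}_{2r},\ \frac1{d(v_e)}.$$

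A spanning tree of $B$ omits at most one edge from each path, since omitting two would cut off the vertices between them. So choosing a spanning tree of $B$ amounts to choosing a spanning tree $T$ of $G$, whose paths are kept whole, and one edge to omit from each other path. The weights on the path of $e$ sum to $r+1/d(u_e)+1/d(v_e)$, so summing over these choices gives (1). ∎

## 3. Further consequences

Nothing in this section is needed for the proof above.

### A bijection

Fix $\rho$ and $h$. Step 1 shows that the following two sets have the same size:

* spanning trees of $L(H)$ of type $h$, together with a choice $g(v)\in E(v)$ for each $v\in V(H)$;
* spanning trees of $B$ of type $h$, together with a label $\lambda(e)\in E(h(e))$ for each edge $e\ne\rho$ of $H$.

To map the first set to the second, attach each $v$ to the tree as a leaf with parent $g(v)$. Then process the edges $e\ne\rho$ in a fixed order, writing $v=h(e)$:

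1. If the path from $v$ to $\rho$ passes through $e$, exchange the parents of $e$ and $v$.
2. Record the parent of $e$ as $\lambda(e)$, and make $v$ the new parent of $e$.

To see that each round is bijective, take $(x,y)=(e,v)$ in the proof of the Lemma. The exchange turns the three cases there into $(\rho,\rho)$, $(x,\rho)$ and $(y,\rho)$. Together these say precisely that $\lambda(e)$ is an arbitrary element of $E(v)$ and that the parent of $v$ lies in the tree of $\rho$. To undo a round, make $\lambda(e)$ the parent of $e$, and exchange the parents of $e$ and $v$ if this creates a cycle.

### Unions of cliques

Step 1 does not need an edge to have exactly two ends. Let $C_1,\dots,C_n$ be nonempty finite sets. Let $K$ be the graph on their union that joins two distinct elements once for each $C_i$ containing both. Let $B$ be the incidence graph that joins a new vertex $i$ to every element of $C_i$. Step 1, with the sets $C_i$ in place of the sets $E(v)$, gives

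$$t(K)=\sum_{\tau\in\mathcal T(B)}\prod_{i=1}^n|C_i|^{\deg_\tau(i)-2}.$$

Compare the clique-partition formulas in [2, 11]. The case $n=1$ is Cayley's formula.

### Yan's conjecture

Suppose the connected graph $G$ has $n$ vertices of degree $k\ge2$, $s$ vertices of degree $1$, no other vertices, and $m+s$ edges. Every spanning tree omits $m-n+1$ edges, none of them pendant. Since $kn=2m+s$, formula (1) gives

$$t(L(S_r(G)))=k^{n(k-2)}\Bigl(r+\frac2k\Bigr)^{m-n+1}t(G)=k^{m+s-n-1}(rk+2)^{m-n+1}\,t(G).$$

This is [3, Corollary 5.1]. The case $r=1$ was conjectured by Yan [10].
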